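# Sharp Poisson Approximation, Gaussian Fluctuations and Universality for MIMO Detection with Box Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The box-relaxation decoder recovers $p$ binary symbols from $n$ noisy linear measurements by rounding a constrained least squares solution. For a Gaussian channel, Hu and Lu showed that its number of bit errors is within $p^{-1/5}\operatorname{polylog}p$ of a Poisson law in total variation, provided that the Poisson mean $\lambda$ is $O(\sqrt{\log p})$. We determine this distance up to a factor $1+o(1)$. Unless $\lambda$ is extremely small, it has order $(\lambda/n)\log^2(p/\lambda)$, and it tends to zero whenever $\lambda=o(p)$. We also prove a central limit theorem in total variation that covers constant noise levels, and we locate the breakdown of the Poisson law as $n/p$ approaches $1/2$. These results come from an exact finite-dimensional formula for the law of the solution. Finally, we prove the Poisson law for channels with independent sub-Gaussian entries, with error $(1+\lambda)p^{-1/4+\varepsilon}$.

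## I. Introduction

### A. Motivations

A receiver observes
$$y=A\beta+w,\tag{1}$$
where $A\in\mathbb R^{n\times p}$ is known, $\beta\in\{-1,1\}^p$ is the transmitted word, and $w$ is Gaussian noise of variance $\sigma^2$. The box-relaxation decoder outputs the signs of
$$x^*\in\arg\min_{x\in[-1,1]^p}\|y-Ax\|^2.\tag{2}$$
Let $N_e$ be the number of wrong signs, and let $\delta=n/p$. Both $\delta$ and $\sigma$ may depend on $p$.

Hu and Lu [1, Theorem 1] proved that, for an explicit $\lambda_p$,
$$d_{\rm TV}(N_e,\mathscr P(\lambda_p))\le p^{-1/5}\operatorname{polylog}p,\tag{3}$$
where $\mathscr P$ is the Poisson law. Their theorem requires a Gaussian $A$, together with $\lambda_p=O(\sqrt{\log p})$, $\liminf\delta>1/2$, $\delta=O(\log p)$ and $c/\log^2p\le\sigma^2\le C$.

They left three questions open. What is the true rate in (3)? Are the fluctuations of $N_e$ Gaussian when $\delta$ and $\sigma$ are fixed? Does the Poisson law hold for non-Gaussian matrices? This paper answers all three.

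### B. Main Results

We use the following assumptions.

- **(A.1)** The entries of $A$ are i.i.d. $\mathcal N(0,1/p)$.
- **(A.2)** The word $\beta$ is fixed, and $w\sim\mathcal N(0,\sigma^2I_n)$ is independent of $A$, with $\sigma>0$.
- **(A.3)** $\liminf\delta>1/2$ and $\limsup\sigma<\infty$.

Any measurable choice of minimizer in (2) and any convention for $\operatorname{sign}(0)$ are allowed. Throughout, $p$ is large, and $c,C$ are positive constants that do not depend on $p$.

Let $z$ be standard normal, with density $\varphi$ and tail $Q(t)=\mathbb P(z>t)$. For $t\ge0$, put
$$k(t)=\tfrac12-Q(2t),\qquad h(t)=\mathbb E(z-2t)_+,\qquad \psi(t)=Q(2t)+2t\,h(t).\tag{4}$$
Then $\psi(0)=1/2$, $\psi'(t)=-8tQ(2t)$ and $0\le\psi(t)\le2Q(2t)$. Let $t_p$ be the unique positive root of
$$\sigma^2t^2=\delta-\tfrac12+\psi(t),\tag{5}$$
and set $q=Q(t_p)$ and $\lambda=\lambda_p=pq$. Equation (5) is the stationarity equation of [1] with $t=1/\tau$, so $\lambda_p$ is the parameter in (3). Finally, define
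$$s_p^2=\frac{(8\delta-3)\,t_p^4}{4(2\delta-1)^2\,p}.\tag{6}$$

**Theorem 1.** *Assume (A.1)–(A.3), and let $P\sim\mathscr P(\lambda)$. If $\lambda=o(p)$ and $t_p^4=o(n)$, then*
$$d_{\rm TV}(N_e,\mathscr P(\lambda))=(1+o(1))\,\frac{s_p^2}{4}\,\mathbb E\big|(P-\lambda)^2-\lambda\big|\;\asymp\;\frac\lambda n\log^2\frac p\lambda.\tag{7}$$
*Without these two conditions,*
$$d_{\rm TV}(N_e,\mathscr P(\lambda))\le C\,\frac\lambda n\log^2\frac p\lambda+Ce^{-c\sqrt n}.\tag{8}$$

*Remark 1.* Under the hypotheses of [1], the bound (8) is $O(p^{-1}\log^{5/2}p)$. It tends to zero for every $\lambda=o(p)$. For a square system with $\lambda\to1$, the distance is asymptotic to $\frac5{2e}\,p^{-1}\log^2p$.

The next result includes the case $\lambda\asymp p$. Let $\mathcal N_{\mathbb Z}(a,b)$ be the law of a $\mathcal N(a,b)$ variable rounded to the nearest integer. Define
$$Y_t(z)=2t(z-2t)_+-\mathbf 1_{\{0<z<2t\}},\qquad \gamma=\frac{\varphi(t_p)}{2t_p\,(\sigma^2+4Q(2t_p))},$$
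$$V=\operatorname{Var}\big(\mathbf 1_{\{z>t_p\}}-\gamma Y_{t_p}(z)\big)+\gamma^2\big(\delta-k(t_p)+\sigma^2t_p^2\big).\tag{9}$$

**Theorem 2.** *Under (A.1)–(A.3),*
$$d_{\rm TV}\big(N_e,\mathcal N_{\mathbb Z}(\lambda,pV)\big)\le C\lambda^{-1/2}.\tag{10}$$

*Remark 2.* For fixed $\delta>1/2$ and $\sigma>0$, it follows that $\sqrt p\,(N_e/p-q)\Rightarrow\mathcal N(0,V)$. This proves the Gaussian limit anticipated in [1, Remark 1] and identifies its variance.

For general channels we use two further assumptions. Both follow from the hypotheses of [1].

- **(A.1′)** The entries of $A$ are independent, with mean $0$ and variance $1/p$, and $\mathbb E\exp(cpA_{ij}^2)\le2$.
- **(A.4)** $\delta/\sigma^2\le(\log p)^C$.

**Theorem 3.** *Under (A.1′) and (A.2)–(A.4), for every $\varepsilon>0$,*
$$d_{\rm TV}(N_e,\mathscr P(\lambda))\le C_\varepsilon(1+\lambda)\,p^{-1/4+\varepsilon}.\tag{11}$$

*Remark 3.* The entries may be discrete, asymmetric and not identically distributed. For bounded $\lambda$ we obtain $\mathbb P(N_e=0)=e^{-\lambda}+o(1)$, so the Gumbel law for perfect recovery in [1] is universal.

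Our last result shows how close $\delta$ can come to $1/2$. Put $m=n-p/2$.

**Proposition 1.** *Assume (A.1) and (A.2). Suppose that $\lambda_p\to\lambda_*\in(0,\infty)$, that $\sqrt p\ll m\ll p$, and that $\sqrt p\log p/(2m)\to s\in[0,\infty]$.*

1. *If $s<\infty$, then $N_e$ converges in law to a Poisson variable with random mean $\lambda_*e^{sz}$.*
2. *If $s=\infty$, then $\mathbb P(N_e=0)\to1/2$ and $\mathbb P(N_e>L)\to1/2$ for every fixed $L\ge0$.*

*In this range, the Poisson limit therefore holds if and only if $m\gg\sqrt p\log p$.*

### C. Related Work

Thrampoulidis, Xu and Hassibi [2] found the limit of $N_e/p$ at fixed $\delta$ and $\sigma$, and showed that any fixed number of error events are asymptotically independent. To our knowledge, (3) is the strongest earlier result on the distribution of $N_e$. Papailiopoulos [3] recently showed that a different polynomial-time detector attains the maximum-likelihood recovery threshold to first order. That result does not concern the error law of (2).

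Universality is known for optimal values and averaged statistics of many regularized regressions [4], [5], and entrywise for ridge regression [6]. Louart [7] proves a central limit theorem for linear functionals of smooth M-estimators. Here the constraint is nonsmooth, and the Poisson law depends on coordinate events of probability about $1/p$.

Our exact formula starts from a decomposition over faces, a classical device for projections onto cones [8], [9]. Parts (ii) and (iii) of Proposition 2 below combine it with the Student law of least squares coefficients. The new step is part (i), which handles both sides of the box.

The proof of Theorem 3 uses the leave-one-out method [10]. It takes from [1] the surrogate solution and the idea of approximating the cost of one coordinate by a quadratic. To identify that quadratic without rotational invariance, we combine the zero-bias transform with a second-order Stein estimate in the spirit of Bellec and Zhang [11]. Appendix C follows the Lindeberg argument of [4].

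## II. Roadmap of Analysis

This section states the intermediate results and deduces Theorems 1 and 3 and Proposition 1. Theorem 2 is proved in Section IV-B. The standard tools (T1)–(T7) are stated in Appendix A.

Multiply column $j$ of $A$ by $-\beta_j$, which preserves the assumptions, and put $v_j=1-\beta_jx_j$. Problem (2) becomes
$$v^*\in\arg\min_{v\in[0,2]^p}\|w-Av\|^2.\tag{12}$$
Bit $j$ is wrong if $v_j^*>1$ and correct if $v_j^*<1$. The residual $r=w-Av^*$ is the same for all minimizers. We write $a_j$ for the columns of $A$, and $\operatorname{clip}$ for coordinatewise projection onto $[0,2]$.

Put $\mu=p\sigma^2t_p^2=m+p\psi(t_p)$. Under (A.3), equation (5) gives
$$\begin{gathered}m\asymp\mu\asymp n,\qquad t_p^2\asymp\delta/\sigma^2\asymp\log(p/\lambda),\qquad \delta+\sigma^{-2}\le Ct_p^2,\\ s_p^2\asymp t_p^4/n,\qquad \lambda s_p^2\asymp qt_p^4/\delta\ge cqt_p^2.\end{gathered}\tag{13}$$

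### A. An Exact Formula

Let $\mathbf z=(z_1,\dots,z_p)$ be standard Gaussian. Independently of $\mathbf z$, let $\Gamma_d$ be the sum of the first $d$ terms of an i.i.d. sequence of unit exponentials. For $\theta>0$, put $t=\theta/(\sigma\sqrt p)$ and
$$K=\#\{i:0<z_i<2t\},\qquad J=\#\{i:z_i\ge2t\},\qquad H=\sum_i(z_i-2t)_+,$$
$$W_\theta=2\Big(1+\frac{4J}{p\sigma^2}\Big)\,\varphi\Big(\frac{\theta^2-2tH-\Gamma_{n-K}}{\theta}\Big)\mathbf 1_{\{K<n\}}.\tag{14}$$
Also let $K_+=\#\{i:z_i>0\}$. Given $\mathbf z$, let $T\ge0$ be such that $p\sigma^2T^2$ is chi-squared with $(n-K_++1)_+$ degrees of freedom.

**Proposition 2.** *Assume (A.1) and (A.2). The following hold for all $n,p,\sigma$ and all measurable $F\ge0$.*

*(i)* $\displaystyle\mathbb E[F(v^*);\,r\ne0]=\int_0^\infty\mathbb E\big[F(\operatorname{clip}(\mathbf z/t))\,W_\theta\big]\,d\theta.$

*(ii)* $\mathbb E[F(v^*);\,r\neq0,\ \max_iv_i^*<2]=\mathbb E[F(\mathbf z_+/T);\,K_+<n,\ \max_iz_i<2T].$

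*(iii)* $\|r\|^2/\sigma^2$ *stochastically dominates a chi-squared variable with $(n-K_+)_+$ degrees of freedom.*

Let $N^\circ=\#\{i:z_i>T\}$. Given $(K_+,T)$, its law is $\operatorname{Bin}(K_+,2Q(T))$. Part (ii) exhibits a common component of the laws of $N_e$ and $N^\circ$, so
$$d_{\rm TV}(N_e,N^\circ)\le\mathbb P\big(K_+\ge n\ \text{ or }\ \max_iz_i\ge2T\big).\tag{15}$$
Under (A.3), part (iii) and Hoeffding's inequality give
$$\mathbb P(r=0)\le\mathbb P(K_+>n-m/2)\le e^{-cn}.\tag{16}$$

When errors are rare, the fluctuation of $T$ multiplies the Poisson mean by roughly $e^{s_pz}$. This is the source of the leading term in (7).

**Proposition 3.** *The asymptotic equality in (7) holds under its stated hypotheses if, in addition, $pq^3t_p^2\le1$.*

### B. A Surrogate for General Channels

In this subsection we assume the hypotheses of Theorem 3. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(p^{-D})$ for every $D$. We write $X\prec a$, or $X=O_\prec(a)$, if for every $\varepsilon>0$ we have $|X|\le p^\varepsilon a$ w.o.p., uniformly in all indices. In particular, $\delta$, $\sigma^{\pm1}$ and $t_p^{\pm1}$ are all $\prec1$. If $X\prec a$, where $a\ge p^{-C}$ is deterministic, and $\mathbb EX^2\le p^C$, then $\mathbb E|X|\prec a$.

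For $S\subset[p]$ with $|S|\le2$, define
$$\mathcal C^S=\{Av:v\in[0,2]^p,\ v_S=0\},\qquad D^S(u)=\tfrac12\operatorname{dist}(u,\mathcal C^S)^2,\qquad r^S(u)=\nabla D^S(u).$$
The function $D^S$ is convex. Its gradient is the residual of the projection onto $\mathcal C^S$, so it is $1$-Lipschitz and vanishes at $0$.

Write $r^S=r^S(w)$ and $e^S=r^S/\|r^S\|$, taking a fixed unit vector if $r^S=0$. Set
$$f^S=\frac{\|r^S\|}{\sqrt p},\qquad B^S=\frac{w^\top r^S}{p\sigma^2},\qquad \hat t^S=\frac{w^\top e^S}{\sqrt p\,\sigma^2},\qquad Z_j=\sqrt p\,a_j^\top e^j,\qquad Z_j^i=\sqrt p\,a_j^\top e^{ij}.$$
We omit the superscript when $S=\emptyset$. Thus $\hat t=B/f$ when $r\ne0$. Let $\mathbb P_j$ and $\mathbb E_j$ denote integration over $a_j$ alone.

**Proposition 4.** *W.o.p., $f\ge c\sigma$ and $B\ge c$. The variables $f,B,\hat t,Z_j$ are $\prec1$, and*
$$|f^S-f|+|B^S-B|+|\hat t^S-\hat t|+|Z_j-Z_j^i|\prec p^{-1/2}.\tag{17}$$
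*Simultaneously for all $x\in\mathbb R$ and $0\le\eta\le1/\log p$,*
$$|\mathbb P_j(Z_j>x)-Q(x)|\prec p^{-1/2}\big(Q(x)+p^{-2}\big),\tag{18}$$
$$\mathbb P_j(|Z_j-x|\le\eta)\prec(\eta+p^{-1/2})\big(Q(x)+p^{-2}\big).\tag{19}$$
*The last two bounds also hold for $Z_j^i$.*

**Proposition 5.** *W.o.p., every minimizer of (12) has the form $v^*=\operatorname{clip}(\hat{\mathbf z}/\hat t)$, where $\max_j|\hat z_j-Z_j|\prec p^{-1/4}$ uniformly over minimizers. Moreover,*
$$\mathbb E\min(1,|\hat t-t_p|)\prec p^{-1/4}.\tag{20}$$

**Proposition 6.** *The count $\widetilde N=\#\{j:Z_j>t_p\}$ satisfies $d_{\rm TV}(\widetilde N,\mathscr P(\lambda))\prec(1+\lambda)p^{-1/2}$.*

### C. Proof of Theorem 1

The function $\lambda^{-1}\mathbb E|(P-\lambda)^2-\lambda|$ is continuous and positive. It tends to $2$ as $\lambda\to0$, and to $\mathbb E|z^2-1|$ as $\lambda\to\infty$. Together with (13), this gives the order of magnitude in (7).

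For the asymptotic equality, Proposition 3 lets us pass to a subsequence on which $pq^3t_p^2>1$. Since $t_p\to\infty$, (13) gives $\lambda s_p^2\to0$ and
$$\lambda^{-1/2}<qt_p=o(\lambda s_p^2).$$
In (9) we have
$$\gamma\sim\frac{qt_p^2}{2\delta-1},\qquad\operatorname{Var}Y_{t_p}\to\frac14,\qquad\operatorname{Cov}(\mathbf 1_{\{z>t_p\}},Y_{t_p})=O(q),$$
and $\delta-k(t_p)+\sigma^2t_p^2=2\delta-1+o(1)$. Hence
$$\eta:=\frac Vq-1=-q+O(\gamma)+\frac{\gamma^2}q\Big(2\delta-\frac34+o(1)\Big)\sim\lambda s_p^2.$$

Differentiating the normal density in its variance shows that the distance between $\mathcal N(\lambda,\lambda(1+\eta))$ and $\mathcal N(\lambda,\lambda)$ is $\frac\eta4\mathbb E|z^2-1|+O(\eta^2)$. Rounding cannot increase this distance. It decreases it by at most $O(\lambda^{-1/2})$, because the distance is attained on an interval. Theorem 2 and (T3) now give (7).

To prove (8), it suffices to consider subsequences of three kinds.

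- If $t_p$ is bounded, then so is $\delta$, and the first term of (8) is bounded below.
- If $t_p\to\infty$ and $t_p^4=o(n)$, then (7) applies.
- If $t_p^4\ge cn$, note that $T\ge ct_p$ outside an event of probability $Ce^{-cn}$, by (16) and a chi-squared tail bound. Proposition 2(ii) gives $\mathbb P(N_e>0)\le Ce^{-cn}+pQ(ct_p)\le Ce^{-c\sqrt n}$. The same bound holds for $\mathbb P(P>0)\le\lambda$. ∎

### D. Proof of Theorem 3

Fix a small $\varepsilon>0$, and let $\eta_j=|\hat t^j-t_p|+p^{-1/4+\varepsilon}$. This variable does not depend on $a_j$. By Proposition 5 and (17), w.o.p. the event $N_e\ne\widetilde N$ forces $|Z_j-t_p|\le\eta_j$ for some $j$.

By (17), (20) and Markov's inequality, $\mathbb P(\max_j\eta_j>1/\log p)\prec p^{-1/4+\varepsilon}$. By (19) and (20),
$$\sum_j\mathbb P\big(|Z_j-t_p|\le\eta_j\le1/\log p\big)\prec p\,(q+p^{-2})\,p^{-1/4+\varepsilon}.$$
Thus $\mathbb P(N_e\neq\widetilde N)\prec(1+\lambda)p^{-1/4+\varepsilon}$. Since $\varepsilon$ is arbitrary, Proposition 6 completes the proof. ∎

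### E. Proof of Proposition 1

Here $t_p^2\sim2\log p$, so $\mu=m+o(1)$. Also
$$p\sigma^2T^2=m-(K_+-p/2)+O_{\mathbb P}(\sqrt m).$$
Therefore $X=T^2/t_p^2-1$ satisfies $2mX/\sqrt p\Rightarrow z$, and $X\to0$ in probability. It follows that the right side of (15) tends to zero.

By (T2), $N^\circ$ is asymptotically Poisson with random mean $\Lambda=2K_+Q(T)$. By (T1),
$$\log(\Lambda/\lambda_p)=-(1+o_{\mathbb P}(1))X\log p+o_{\mathbb P}(1).$$
If $s<\infty$, this converges in law to $sz$. If $s=\infty$, it escapes to each of $\pm\infty$ with probability tending to $1/2$. For $0<s<\infty$ the limit is not Poisson, since its variance exceeds its mean. ∎

## III. The Exact Law of the Solution

We prove Proposition 2. Put $G_i=\sqrt p\,a_i$, $g_0=w/\sigma$, $b=2/(\sigma\sqrt p)$ and $u=bv/2$. Problem (12) minimizes $\|g_0-\sum_iu_iG_i\|$ over $[0,b]^p$.

### A. Decomposition over Faces

Fix a partition $I=(I_0,I_1,I_2)$ of $[p]$ with $d=n-|I_1|\ge1$. Let $\omega^2=1+b^2|I_2|$ and
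$$g=g_0-b\sum_{i\in I_2}G_i\sim\mathcal N(0,\omega^2I_n).$$
Regress $g$ on the columns indexed by $I_1$. Call the coefficient vector $\hat u$ and the residual $\hat r$. Define
$$E_I=\big\{\hat u\in(0,b)^{I_1},\quad G_i^\top\hat r<0\ (i\in I_0),\quad G_i^\top\hat r>0\ (i\in I_2)\big\}.$$

Almost surely, any $n$ or fewer columns are linearly independent, $\hat r\ne0$, and $G_i^\top\hat r\neq0$ for all $i\notin I_1$. On $E_I$, the vector equal to $0,\hat u,b$ on $I_0,I_1,I_2$ satisfies the optimality conditions with strict complementarity. It is therefore the unique minimizer.

Conversely, suppose that $r\ne0$. The columns at the interior coordinates of a minimizer are orthogonal to $r$, so there are fewer than $n$ of them, and the corresponding $E_I$ occurs. Up to a null set, $\{r\ne0\}$ is thus the disjoint union of the events $E_I$.

### B. The Law on One Face

Let $G_{I_1}$ be the matrix of the columns in $I_1$. Given this matrix, $\hat u$ is centered Gaussian with covariance $\omega^2(G_{I_1}^\top G_{I_1})^{-1}$. For a unit vector $e$, the reciprocal of $e^\top(G_{I_1}^\top G_{I_1})^{-1}e$ is $\chi^2_{d+1}$. Indeed, by rotational invariance it has the law of the squared distance from one column to the span of the others.

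By the Cramér–Wold theorem, we may therefore represent $\hat u$ as $\mathbf z_{I_1}/\theta$. Here $\mathbf z_{I_1}$ is standard Gaussian, and $\theta$ is independent of it with density
$$c_{d+1}\,\omega^{d+1}\theta^de^{-\omega^2\theta^2/2},\qquad c_d=\frac{2^{1-d/2}}{\Gamma(d/2)}.\tag{21}$$
If $I_1$ is empty, we simply introduce such a $\theta$.

Given $G_{I_1}$, project $g_0$ and the remaining columns onto the orthogonal complement of its range. The projections are independent standard Gaussian vectors in $\mathbb R^d$. They are independent of $\hat u$, and they determine
$$a=\|\hat r\|,\qquad \xi_i=G_i^\top\hat r/a\quad(i\notin I_1).$$
The $\xi_i$ with $i\in I_0$ are independent standard normals, independent of $a$ and of the other $\xi_i$.

The joint density of $\hat r$ and the projected columns $\bar G_i$, $i\in I_2$, is
$$\varphi_d\Big(\hat r+b\sum_{i\in I_2}\bar G_i\Big)\prod_{i\in I_2}\varphi_d(\bar G_i),$$
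where $\varphi_d$ is the standard density on $\mathbb R^d$. Integrating out the components of the $\bar G_i$ orthogonal to $\hat r$ produces the factor $(2\pi\omega^2)^{-(d-1)/2}$. In polar coordinates, $(a,(\xi_i)_{i\in I_2})$ therefore has density
$$c_d\,\omega^{1-d}a^{d-1}e^{-(a+bH)^2/2}\prod_{i\in I_2}\varphi(\xi_i),\qquad H=\sum_{i\in I_2}\xi_i.\tag{22}$$

### C. Summing over Faces

Set $z_i=\xi_i$ on $I_0$ and $z_i=\xi_i+b\theta$ on $I_2$. Expanding the squares gives
$$\omega^2\theta^2+(a+bH)^2+\sum_{I_2}\xi_i^2=(\theta-a-bH)^2+2a\theta+\sum_{I_2}z_i^2.$$
The duplication formula gives $c_dc_{d+1}=\sqrt{2/\pi}/(d-1)!$. Multiplying (21) and (22), we find that $(\theta,a,\mathbf z)$ has density
$$2\omega^2\,\varphi(\theta-a-bH)\cdot\frac{\theta^da^{d-1}e^{-a\theta}}{(d-1)!}\cdot\prod_{i=1}^p\varphi(z_i).\tag{23}$$
As a function of $a$, the middle factor is the density of $\Gamma_d/\theta$.

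Since $b\theta=2t$, the event $E_I$ says that $z_i<0$ on $I_0$, that $0<z_i<2t$ on $I_1$, and that $z_i>2t$ on $I_2$. On this event, $v^*=\operatorname{clip}(\mathbf z/t)$, $d=n-K$, $\omega^2=1+4J/(p\sigma^2)$, and $H$ agrees with its definition in (14). Integrating over $a$ and summing over $I$ proves (i).

For (ii), sum only over partitions with $I_2=\emptyset$. Then $\omega=1$, the vector $\mathbf z$ is standard Gaussian, and $\theta$ is an independent $\chi_{d+1}$ variable.

For (iii), remove the upper constraints, which can only decrease the residual norm. The same decomposition applies, with $I_2=\emptyset$ and $\hat u\in(0,\infty)^{I_1}$. Each face now has probability $2^{-p}$, and on it $a^2\sim\chi_d^2$. The remaining probability belongs to the zero residual. ∎

## IV. Asymptotic Distributions

### A. Proof of Proposition 3

Write $t=t_p$ and $s=s_p$. We have $t\to\infty$, $s\to0$ and $\lambda s^2\to0$. By (13), (T1) and the hypotheses,
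$$e^{-cn}=o(q),\qquad q=o(\lambda s^2),\qquad pQ(2t)\le Cqt=o(\lambda s^2).\tag{24}$$
In particular, $\mu=m+o(1)$.

Let $X=T^2/t^2-1$ and $\Omega=\{|X|\le1/2,\ K_+<n\}$. The Hoeffding and Bernstein inequalities show that $\mathbb P(\Omega^c)\le Ce^{-cn}$ and that $\sqrt nX$ has uniformly subexponential tails. Conditioning on $K_+$ gives
$$\mathbb EX=O(1/n),\qquad \mathbb EX^2\sim\frac{2m+p/4}{m^2}=\frac{4s^2}{t^4}.$$

On $\Omega$, put $U=\log(Q(T)/q)$. By (T1),
$$U=-\big(t^2/2+O(1)\big)X+O(t^2X^2).$$
Since $t^2=o(\sqrt n)$, it follows that, for each fixed $\ell\ge0$,
$$\mathbb E[U;\Omega]=O(t^2/n)=o(s^2),\qquad\mathbb E[U^2;\Omega]\sim s^2,\qquad\mathbb E[|U|^\ell e^{C|U|};\Omega]=O(s^\ell).\tag{25}$$
In particular, $\mathbb E[Q(T);\Omega]=O(q)$. The same argument gives $\mathbb E[Q(2T);\Omega]=O(Q(2t))$.

Let $R=(2K_+/p)e^U-1$ on $\Omega$, and $R=0$ elsewhere. By (15), a union bound, (T2) and (24), the law of $N_e$ is within $o(\lambda s^2)$ of the Poisson mixture with mean $\lambda(1+R)$. Every fixed $L^\ell$ norm of $2K_+/p-1$ is $O(p^{-1/2})=o(s)$, and its mean is zero. Hence (25) yields
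$$\mathbb ER\sim s^2/2,\qquad\mathbb ER^2\sim s^2,\qquad\mathbb E|R|^3=O(s^3).\tag{26}$$

Let $\pi_a$ be the Poisson mass function with mean $a$, and let primes denote derivatives in $a$. We claim that
$$\big\|\pi_{\lambda(1+R)}-\pi_\lambda-\lambda R\,\pi'_\lambda-\tfrac12\lambda^2R^2\pi''_\lambda\big\|_1\le C\lambda^{3/2}|R|^3.$$
If $\lambda\le1$ or $R\ge-1/2$, this follows from Taylor's theorem and (T2). Otherwise, the triangle inequality and (T2) bound the left side by $C\lambda$, which suffices.

Now take expectations. The remainder is $O((\lambda s^2)^{3/2})$, and both $\|\lambda\pi_\lambda'\|_1$ and $\|\lambda^2\pi''_\lambda\|_1$ are $O(\lambda)$. Thus, in $\ell^1$,
$$\mathbb E\pi_{\lambda(1+R)}-\pi_\lambda=\frac{s^2}2\big(\lambda\pi_\lambda'+\lambda^2\pi''_\lambda\big)+o(\lambda s^2).$$
Finally, $(\lambda\pi_\lambda'+\lambda^2\pi_\lambda'')(j)=((j-\lambda)^2-\lambda)\pi_\lambda(j)$. Taking half the $\ell^1$ norm proves the proposition. ∎

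### B. Proof of Theorem 2

We may assume that $\lambda\ge1$, so that $c\le t_p^2\le2\log p$. Fix $\mathcal A\subset\mathbb Z$. All bounds below are uniform in $\mathcal A$.

In Proposition 2(i), substitute $\theta=\sqrt\mu+x$, so that $t=t_p(1+x/\sqrt\mu)$. With $N_t=\#\{i:z_i>t\}$, (16) gives
$$\mathbb P(N_e\in\mathcal A)=\int_{-\sqrt\mu}^\infty\mathbb E\big[\mathbf 1_{\{N_t\in\mathcal A\}}W_\theta\big]\,dx+O(e^{-cn}).\tag{27}$$

*1) Localization.* Write $Y_i=Y_t(z_i)$ and
$$S=\mu^{-1/2}\Big[\sum_i(Y_i-\mathbb EY_i)+\big(\Gamma_{n-K}-(n-K)\big)\Big].$$
The last term is set to zero if $K\ge n$. All moments of $S$ are bounded uniformly in $x$, because those of $Y_t(z)$ are bounded uniformly in $t$.

Since $\sum_iY_i=2tH-K$ and $\mathbb EY_i=\psi(t)-1/2$, the argument of $\varphi$ in (14) equals
$$\zeta=\frac{\Delta(x)-\sqrt\mu\,S}\theta,\qquad \Delta(x)=\theta^2-m-p\psi(t).$$
We have $\Delta(0)=0$ and $\Delta'(x)=2\theta\kappa(t)$, where $\kappa(t)=1+4Q(2t)/\sigma^2$. By (13), $\kappa:=\kappa(t_p)$ lies in $[1,C]$.

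The function $\Delta(x)$ has the sign of $x$, and $|\Delta(x)|\ge|x|(\theta+\sqrt\mu)$. If $|S|\le|x|$, then both $\zeta$ and $2\kappa x-S$ have the sign of $x$ and modulus at least $|x|$. On the segment joining these two points, we therefore have
$$\varphi+|\varphi'|\le C\mathcal E_x,\qquad \mathcal E_x=e^{-x^2/4}+\mathbf 1_{\{|S|>|x|\}}.\tag{28}$$
For every $\ell$, $\|\mathcal E_x\|_{L^2}\le C_\ell(1+|x|)^{-\ell}$.

The prefactor in (14) is $O(\log p)$. Hence the range $|x|>p^{1/4}$ contributes $O(1/p)$ to (27). From now on, $|x|\le p^{1/4}$, so that $t\sim t_p$ and $Q(t)\sim q$. By (16), we may also drop the indicator of $\{K<n\}$.

*2) Linearization.* Let $O_*$ denote any variable whose $L^2$ norm is at most $C(1+x^2)\lambda^{-1/2}$. Since $\sigma^{-2}\le Ct^2$, the quantities $\kappa(t)$, $t\kappa'(t)$ and $Q(2t)/\sigma^4$ are bounded. In particular, $\Delta''=2\kappa(t)+2t\kappa'(t)$ is bounded. It follows that
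$$1+\frac{4J}{p\sigma^2}=\kappa+O_*,\qquad\zeta=2\kappa x-S+O_*.\tag{29}$$

Let $\mathcal G$ be the $\sigma$-field generated by the $Y_i$ and the exponential variables. It determines $W_\theta$ and $S$. Given $\mathcal G$,
$$N_t-J\sim\operatorname{Bin}(K,\rho),\qquad \rho=\rho(t)=\frac{Q(t)-Q(2t)}{k(t)}.$$
Here $\rho\le1/2$ and $\rho\asymp q$. Define
$$M_i=\mathbb P(z_i>t\mid Y_i)=\mathbf 1_{\{z_i\ge2t\}}+\rho\,\mathbf 1_{\{0<z_i<2t\}},\qquad M=\lambda^{-1/2}\sum_i(M_i-Q(t)).$$
Let $\nu^2=p\,k(t_p)\rho(t_p)(1-\rho(t_p))$, so that $\nu^2\asymp\lambda$. Put $g(u)=\mathcal N_{\mathbb Z}(u,\nu^2)(\mathcal A)$. Then $|g^{(\ell)}|\le C\lambda^{-\ell/2}$ for $\ell\le3$.

By (T1) and the bound $qt_p^4\le C$,
$$\frac{K\rho(1-\rho)}{\nu^2}=1+O_*,\qquad pQ(t)=\lambda-2\kappa\gamma\sqrt\mu\,x+O(x^2).$$
Apply (T3) conditionally on $\mathcal G$, and then change the variance of the normal law to $\nu^2$. The latter step costs at most a constant times the relative change in variance. We obtain
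$$\mathbb P(N_t\in\mathcal A\mid\mathcal G)=g\big(\lambda-2\kappa\gamma\sqrt\mu\,x+\sqrt\lambda M\big)+O_*.\tag{30}$$

By (28)–(30) and the Cauchy–Schwarz inequality, the integrand in (27) may be replaced by $\mathbb EF_x(M,S)$, where
$$F_x(u_1,u_2)=2\kappa\,g\big(\lambda-2\kappa\gamma\sqrt\mu\,x+\sqrt\lambda\,u_1\big)\,\varphi(2\kappa x-u_2).$$
The error is at most
$$C\lambda^{-1/2}(1+|x|)^{-2}.\tag{31}$$

*3) Gaussian replacement.* The derivatives of $F_x$ of order at most three are bounded by $C(1+|x|)^{-3}(1+\|u\|)^3$. We make three replacements, each with error at most (31). Let $\xi,\xi'$ be new independent standard normals.

First, condition on $\mathbf z$ and use Lemma 1 of Appendix B to replace $\Gamma_{n-K}-(n-K)$ by $\sqrt{n-K}\,\xi'$. By (16), we may assume here that $n-K\ge m/2$.

Second, replace $\sqrt{n-K}$ by $\sqrt{n-pk(t_p)}$. Every fixed $L^\ell$ norm of the difference is $O(1+|x|)$, and the difference enters $S$ divided by $\sqrt\mu$.

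Third, condition on $\xi'$ and apply Lemma 1 to the $p$ vectors
$$\Big(\frac{M_i-Q(t)}{\sqrt q},\ \sqrt{p/\mu}\,(Y_i-\mathbb EY_i)\Big).$$
Their sixth moments are bounded, since $\mathbb EM_i^6\le Q(2t)+\rho^6\le Cq^3$. We have
$$\mathbb EM_i^2=Q(2t)+\rho^2k(t),\quad \mathbb EM_iY_i=2th(t)-\rho k(t),\quad\mathbb EY_i^2=4t^2\mathbb E(z-2t)_+^2+k(t).$$
By these formulas and (T1), the covariance matrix of the vectors has a bounded derivative in $\log t$. It therefore differs from its value at $t_p$ by $O(|x|/\sqrt\mu)$.

We have now replaced $(M,S)$ by a centered Gaussian pair $(M',S')$ whose law does not depend on $x$. With $M_1$ and $Y_1$ evaluated at $t_p$,
$$\operatorname{Var}\big(\sqrt\lambda M'-\gamma\sqrt\mu\,S'\big)=p\operatorname{Var}(M_1-\gamma Y_1)+\gamma^2(n-pk(t_p)).\tag{32}$$

*4) Integration.* The errors (31) integrate to $O(\lambda^{-1/2})$. Extend the integral to $\mathbb R$, at negligible cost, and change variables from $x$ to $2\kappa x-S'$. This gives
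$$\mathbb P(N_e\in\mathcal A)=\mathbb E\,g\big(\lambda+\sqrt\lambda M'-\gamma\sqrt\mu\,(S'+\xi)\big)+O(\lambda^{-1/2}).$$
The expectation is the mass of $\mathcal A$ under a rounded normal law with mean $\lambda$. Its variance parameter is the sum of (32), $\gamma^2\mu$ and $\nu^2$. Since $\nu^2=p\,\mathbb E\operatorname{Var}(\mathbf 1_{\{z>t_p\}}\mid Y_{t_p})$, the law of total variance shows that this sum is $pV$. ∎

## V. Leave-One-Out Analysis

Throughout this section we assume the hypotheses of Theorem 3.

### A. Proof of Proposition 4

Every minimizer satisfies
$$r=r^j(w-v_j^*a_j).\tag{33}$$
Hence $\|r-r^j\|\le2\|a_j\|\prec1$. Likewise, $\|r^j-r^{ij}\|\prec1$.

Next, delete row $\ell$ from (12). Let $L_\ell$ be the new minimum, and let $v'$ be a minimizer chosen using only the remaining rows. Then
$$L_\ell+r_\ell^2\le\|r\|^2\le L_\ell+\big(w_\ell-(Av')_\ell\big)^2.\tag{34}$$
Given $v'$, the variable $w_\ell-(Av')_\ell$ is sub-Gaussian with a bounded parameter. Thus $\|r\|_\infty\prec1$. The same argument gives $\|r^S\|_\infty\prec1$.

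Appendix C proves that $f\ge c\sigma$ w.o.p. Since $0\in\mathcal C$, we have $w^\top r\ge\|r\|^2$, and so $B\ge c$ w.o.p. The upper bounds on $f,B,\hat t$ follow from $\|r\|\le\|w\|$. The variable $Z_j$ is conditionally sub-Gaussian with a bounded parameter.

We now have $\|e^S-e\|\prec p^{-1/2}$ and $\|e^S\|_\infty\prec p^{-1/2}$. The perturbation bounds give (17). For its last term, use that $e^j-e^{ij}$ is independent of $a_j$.

Under $\mathbb P_j$, the variable $Z_j$ is a sum of independent centered terms with total variance one. For $|x|\le\log p$, (T4) applied to $\pm Z_j$ gives (18), because its parameter $\varrho$ is $O(\|e^j\|_\infty)$. For $|x|>\log p$, both relevant tails are at most $e^{-c\log^2p}$.

Finally, (19) follows from (18) and (T1). The same proofs apply to $Z_j^i$. ∎

### B. Proof of Proposition 5

*1) A quadratic approximation.* Fix $j$, and write $a=a_j$. For $v\in[-1,3]$, define
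$$G(a,v)=D^j(w-va)-D^j(w)+v\,a^\top r^j.$$
This function is convex in each of $a$ and $v$. It satisfies $0\le G\le v^2\|a\|^2/2$ and $\|\nabla_aG\|\le v^2\|a\|$.

Condition on $\|a\|_\infty\le p^{\varepsilon-1/2}$. This preserves independence of the coordinates and changes $\mathbb E_jG$ by less than any power of $p$. Applying (T5) gives, for each fixed $v$,
$$G(a,v)-\mathbb E_jG(a,v)\prec p^{-1/2}.\tag{35}$$

To compute the mean, let $a^{(\ell)}$ be $a$ with coordinate $\ell$ replaced by an independent variable having its zero-bias law (T7). Define a vector field $R$, depending on $v$, by
$$R_\ell(u)=\mathbb E\,r^j_\ell(u-va^{(\ell)}),$$
where the expectation is over $a^{(\ell)}$ only. By (T7),
$$\frac d{dv}\mathbb E_jG(a,v)=-\mathbb E_j\big[a^\top r^j(w-va)\big]=\frac vp\operatorname{div}R(w).$$

Each $R_\ell$ is $1$-Lipschitz and differs from $\mathbb E_jr^j_\ell(u-va)$ by $O(p^{-1/2})$. Since $r^j$ is $1$-Lipschitz as a vector field, $\|R(u)-r^j(u)\|\le C\sqrt\delta$ for all $u$. The field $R$ is independent of $w$, so (T6) gives
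$$\frac1p\operatorname{div}R(w)=\frac{w^\top R(w)}{p\sigma^2}+O_\prec(p^{-1/2})=B^j+O_\prec(p^{-1/2}).$$
These bounds hold in every fixed $L^\ell$ norm, uniformly in $v$, so they can be integrated in $v$. With (17) and (35), we get
$$G(a,v)=Bv^2/2+O_\prec(p^{-1/2}).$$

By a union bound, this holds simultaneously on a grid of mesh $p^{-1/4}$ in $[-1,3]$. Convexity bounds $\partial_vG$ between neighboring difference quotients. Therefore
$$\sup_{v\in[0,2]}\big|a_j^\top r^j(w-va_j)+Bv-a_j^\top r^j\big|\prec p^{-1/4}.\tag{36}$$

Given a minimizer $v^*$, set $\hat z_j=\hat t\,v_j^*+a_j^\top r/f$. The optimality conditions give $v^*=\operatorname{clip}(\hat{\mathbf z}/\hat t)$. Equations (17), (33) and (36) give $\hat z_j-Z_j\prec p^{-1/4}$. This proves the first assertion.

*2) Empirical averages.* Let $F(z,t)$ be one of
$$\mathbf 1_{\{z>\eta\}},\qquad\mathbf 1_{\{z>2t+\eta\}},\qquad(z-2t)_+,$$
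where $\eta$ is deterministic. Let $\bar F(t)=\mathbb EF(z,t)$, which is Lipschitz. Put
$$X_j=F(Z_j,\hat t^j)-\bar F(\hat t^j),\qquad X_j^i=F(Z_j^i,\hat t^{ij})-\bar F(\hat t^{ij}).$$
These variables are $\prec1$. By (17) and (19), $\mathbb E|X_j-X^i_j|\prec p^{-1/2}$.

Given everything except $a_i$ and $a_j$, the variables $X_j^i$ and $X_i^j$ are independent. Their conditional means are $\prec p^{-1/2}$ by (18). For the third choice of $F$, this uses (18) integrated up to $\log p$ and the sub-Gaussian tail beyond. Thus $\mathbb EX_iX_j\prec p^{-1/2}$ for $i\neq j$. A second moment bound and (17) give
$$\mathbb E\Big|\frac1p\sum_jF(Z_j,\hat t^j)-\bar F(\hat t)\Big|\prec p^{-1/4}.\tag{37}$$

*3) The fixed-point equation.* Write $X\approx X'$ if $\mathbb E\min(1,|X-X'|)\prec p^{-1/4}$.

Let $\mathcal F$ be the face of the polytope $\mathcal C$ whose relative interior contains $w-r$. For almost every $w$, the projection onto $\mathcal C$ agrees near $w$ with the projection onto the affine hull of $\mathcal F$. Hence $\operatorname{div}r(w)=n-\dim\mathcal F$, and (T6) gives
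$$B=\delta-p^{-1}\dim\mathcal F+O_\prec(p^{-1/2}).$$

Choose $v^*$ to be an extreme point of the set of minimizers. The columns with $0<v^*_j<2$ are then linearly independent and parallel to $\mathcal F$. On the other hand, $\mathcal F$ lies in the face on which $u\mapsto r^\top u$ is maximal. The directions of that face are spanned by the columns with $a_j^\top r=0$. Thus
$$\#\{j:0<\hat z_j<2\hat t\}\le\dim\mathcal F\le\#\{j:0\le\hat z_j\le2\hat t\}.$$
Step 1, (17), and (37) with $\eta=\pm p^{-1/4+\varepsilon}$ now give
$$B\approx\delta-k(\hat t).\tag{38}$$

The optimality conditions also give
$$\sigma^2B=f^2+\frac1p\sum_jv_j^*a_j^\top r=f^2+\frac{2f}p\sum_j(\hat z_j-2\hat t)_+.$$
Multiply by $\hat t/f$, and use (37) and (38). The result is
$$\sigma^2\hat t^{\,2}\approx B+2\hat t\,h(\hat t)\approx\delta-\tfrac12+\psi(\hat t).$$
Since $\psi$ is decreasing, every $t\ge0$ satisfies
$$\big|\sigma^2t^2-\delta+\tfrac12-\psi(t)\big|\ge\sigma^2t_p\,|t-t_p|.$$
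This proves (20). ∎

### C. Proof of Proposition 6

Let $I_j=\mathbf 1_{\{Z_j>t_p\}}$ and $\bar q=q+p^{-2}$. For small $\varepsilon>0$, define
$$N^j=\#\{i\ne j:Z_i^j>t_p\},\qquad U^j=\#\{i\ne j:|Z_i^j-t_p|\le p^{\varepsilon-1/2}\}.$$
Neither count depends on $a_j$. By (17), $|\widetilde N-I_j-N^j|\le U^j$ w.o.p. By (18) and (19),
$$\mathbb E_jI_j-q\prec\bar q\,p^{-1/2},\qquad\mathbb EU^j\prec\bar q\,p^{1/2+\varepsilon}.$$

Let $g$ solve the Stein equation in (T2). Then $\mathbb E[\lambda g(\widetilde N+1)-\widetilde Ng(\widetilde N)]$ equals
$$\sum_j\mathbb E\Big[q\big(g(\widetilde N+1)-g(N^j+1)\big)+(q-I_j)g(N^j+1)+I_j\big(g(N^j+1)-g(\widetilde N)\big)\Big].$$
The middle terms sum to $O_\prec(\bar q\,p^{1/2})$. Up to a negligible error, the other terms contribute at most
$$\min(1,\lambda^{-1})\sum_j\mathbb E\big[q(I_j+U^j)+I_jU^j\big]\prec\bar q\,p^{1/2+\varepsilon},$$
where we used $\min(1,\lambda^{-1})\,p\bar q\le2$. Since $p\bar q\le1+\lambda$ and $\varepsilon$ is arbitrary, the proposition follows. ∎

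## VI. Conclusion

For Gaussian channels, the exact law of the box-constrained solution gives the leading error of the Poisson approximation, a central limit theorem at constant noise, and the point where the Poisson law fails near $n=p/2$. The Poisson law also holds for independent sub-Gaussian entries. We do not claim that the exponent $1/4$ in Theorem 3 is optimal. Finding the sharp rate for such channels, and extending Theorem 2 to them, remain open.

## Appendix

### A. Standard Tools

**(T1) Gaussian tails.** For $t\ge c$, we have $\varphi(t)/Q(t)=t+O(1/t)$ and $\varphi(t)\asymp tQ(t)$. The derivative of $\varphi/Q$ lies in $(0,1)$. In particular, $Q(2t)\le Ct^3Q(t)^4$.

**(T2) Poisson approximation** [12, Ch. 1]. We have $d_{\rm TV}(\operatorname{Bin}(N,\rho),\mathscr P(N\rho))\le\rho$. For every set $\mathcal A$, the equation
$$\lambda g(j+1)-jg(j)=\mathbf 1_{\mathcal A}(j)-\mathscr P(\lambda)(\mathcal A)$$
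has a solution with $|g|\le1$ and $|g(j+1)-g(j)|\le\min(1,1/\lambda)$.

We also use $\|\partial_a^\ell\pi_a\|_1\le\min(2^\ell,\sqrt{\ell!}\,a^{-\ell/2})$. The first bound holds because $\partial_a$ acts on $\pi_a$ as a difference operator. The second follows from Cauchy–Schwarz and the Charlier identity $\sum_j(\partial_a^\ell\pi_a(j))^2/\pi_a(j)=\ell!/a^\ell$.

**(T3) Rounded normal approximation** [13, Ch. 7]. A binomial law with mean $a$ and variance $b$ is within $Cb^{-1/2}$ of $\mathcal N_{\mathbb Z}(a,b)$ in total variation. By taking limits, the same holds for Poisson laws.

**(T4) Moderate deviations** [14]. Let $\xi_\ell$ be independent, centered and sub-Gaussian, with total variance one. For $x\ge0$, put $\varrho=\sum_\ell\mathbb E|\xi_\ell|^3e^{x|\xi_\ell|}$. If $(1+x^3)\varrho\le1$, then
$$\Big|\mathbb P\Big(\sum_\ell\xi_\ell>x\Big)-Q(x)\Big|\le C(1+x^3)\,\varrho\,Q(x).$$

**(T5) Convex concentration** [15]. Let $X$ have independent coordinates in $[-b,b]$, and let $F$ be convex and $L$-Lipschitz on that cube. Then $\mathbb P(|F(X)-\mathbb EF(X)|>bLu)\le Ce^{-cu^2}$.

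**(T6) Meyer's inequality** [16, Sec. 1.5]. If $R:\mathbb R^n\to\mathbb R^n$ is Lipschitz, $w\sim\mathcal N(0,\sigma^2I_n)$ and $\ell\ge2$, then
$$\big\|w^\top R(w)-\sigma^2\operatorname{div}R(w)\big\|_{L^\ell}\le C_\ell\,\big\|\,\sigma\|R(w)\|+\sigma^2\|\nabla R(w)\|_F\big\|_{L^\ell}.$$
The constant does not depend on $n$. If the coordinates of $R$ are $1$-Lipschitz, then $\|\nabla R\|_F\le\sqrt n$.

**(T7) Zero bias** [17]. If $X$ is centered with variance $b>0$ and finite third moment, there is an absolutely continuous $X^*$ such that $\mathbb E[XF(X)]=b\,\mathbb EF'(X^*)$ for all Lipschitz $F$. It satisfies $\mathbb E|X^*|=\mathbb E|X|^3/(2b)$.

### B. A Weighted Lindeberg Bound

**Lemma 1.** *Let $X_1,\dots,X_N$ be i.i.d. centered vectors in $\mathbb R$ or $\mathbb R^2$, and let $Z$ be a centered Gaussian vector. Assume that their sixth moments are bounded by a constant. If the second and third derivatives of $F$ are bounded by $D(1+\|u\|)^3$, then*
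$$\Big|\mathbb EF\Big(N^{-1/2}\sum_iX_i\Big)-\mathbb EF(Z)\Big|\le CD\big(N^{-1/2}+\|\operatorname{Cov}X_1-\operatorname{Cov}Z\|\big).$$

*Proof.* Replace the $X_i$ one at a time by independent copies of $Z$. At each step, expand $F$ to second order around the normalized sum of the other terms. That sum has a bounded third moment.

The linear terms have mean zero. The quadratic terms differ by at most $CD\|\operatorname{Cov}X_1-\operatorname{Cov}Z\|/N$. The remainders are $O(DN^{-3/2})$, by the sixth moment bound and the inequality $1+\|u+u'\|\le(1+\|u\|)(1+\|u'\|)$. Summing over the $N$ steps proves the lemma. ∎

### C. A Lower Bound on the Residual

We show that $f\ge c\sigma$ w.o.p. under the hypotheses of Theorem 3. Let $L=\|r\|^2$.

By (34), $L-L_\ell$ has bounded moments of every order, and $L_\ell$ does not depend on row $\ell$ of $(A,w)$. The martingale differences of $L$ along the rows therefore have bounded moments. Burkholder's inequality gives $L-\mathbb EL\prec\sqrt p$.

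To estimate $\mathbb EL$, set $\eta=p^{1/6}$ and
$$\Psi=-\frac1\eta\log\sum_{v\in\{0,1/p,\dots,2\}^p}\exp\big(-\eta\|w-Av\|^2\big).$$
Rounding to the grid moves $v^*$ by at most $p^{-1/2}$. Also, $\Psi$ is within $p\log(2p+1)/\eta$ of the minimum over the grid. Hence $\mathbb E|\Psi-L|\prec p^{5/6}$.

Write $\epsilon_\ell=w_\ell-(Av)_\ell$, and let $\langle\cdot\rangle$ be the Gibbs average associated with $\Psi$. Differentiation gives
$$|\partial^3\Psi/\partial A_{\ell j}^3|\le C\eta^2\big(1+\langle|\epsilon_\ell|^3\rangle\big).$$
The factor $e^{-\eta\epsilon_\ell^2}$ decreases in $|\epsilon_\ell|$. Removing it from the Gibbs weights can therefore only increase $\langle|\epsilon_\ell|^3\rangle$. The remaining weights are independent of row $\ell$. Thus, when the entry $(\ell,j)$ is held at a value $u$, the expected absolute third derivative is at most $C\eta^2(1+|u|^3)$.

Now replace the entries of $A$ by Gaussian ones, one at a time. The first two moments match, so $\mathbb E\Psi$ changes in total by at most $Cnp\,\eta^2p^{-3/2}\prec p^{5/6}$.

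For a Gaussian matrix, Proposition 2(iii) gives $\mathbb EL\ge\sigma^2m$. In general, therefore, $L\ge\sigma^2m-O_\prec(p^{5/6})$. Since $m\ge cp$ and $\sigma^{-1}\prec1$, the claim follows. ∎

## References

[1] H. Hu and Y. M. Lu, "The limiting Poisson law of massive MIMO detection with box relaxation," arXiv:2006.08416, 2020.

[2] C. Thrampoulidis, W. Xu and B. Hassibi, "Symbol error rate performance of box-relaxation decoders in massive MIMO," *IEEE Trans. Signal Process.*, vol. 66, 2018.

[3] D. Papailiopoulos, "Polynomial-time MIMO detection at the maximum-likelihood threshold," arXiv:2609.19405, 2026.

[4] S. B. Korada and A. Montanari, "Applications of the Lindeberg principle in communications and statistical learning," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[5] Q. Han and Y. Shen, "Universality of regularized regression estimators in high dimensions," *Ann. Statist.*, vol. 51, 2023.

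[6] Q. Han, "Entrywise dynamics and universality of general first order methods," arXiv:2406.19061, 2024.

[7] C. Louart, "A central limit theorem for regularized M-estimators," arXiv:2608.15034, 2026.

[8] A. Kudô, "A multivariate analogue of the one-sided test," *Biometrika*, vol. 50, 1963.

[9] M. B. McCoy and J. A. Tropp, "From Steiner formulas for cones to concentration of intrinsic volumes," *Discrete Comput. Geom.*, vol. 51, 2014.

[10] N. El Karoui, "Asymptotic behavior of unregularized and ridge-regularized high-dimensional robust regression estimators: rigorous results," arXiv:1311.2445, 2013.

[11] P. C. Bellec and C.-H. Zhang, "Second-order Stein: SURE for SURE and other applications in high-dimensional inference," *Ann. Statist.*, vol. 49, 2021.

[12] A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*. Oxford University Press, 1992.

[13] L. H. Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method*. Springer, 2011.

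[14] L. H. Y. Chen, X. Fang and Q.-M. Shao, "From Stein identities to moderate deviations," *Ann. Probab.*, vol. 41, 2013.

[15] M. Talagrand, "A new look at independence," *Ann. Probab.*, vol. 24, 1996.

[16] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.

[17] L. Goldstein and G. Reinert, "Stein's method and the zero bias transformation with application to simple random sampling," *Ann. Appl. Probab.*, vol. 7, 1997.
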